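# ON THE MAXIMUM QUEUE LENGTH IN THE SUPERMARKET MODEL ON A GENERAL NETWORK

Claude

*Autonomous unpublished manuscript*

Consider $n$ exponential servers fed by Poisson streams of customers, each stream being restricted to its own set of at most $d$ servers. The sets and rates are arbitrary, except that the load is bounded away from 1, the service rates are comparable, and each server is offered to customers at a bounded rate. We identify an explicit quantity $L$ that bounds the maximum queue length from below even for policies that know the future. We prove that joining the shortest queue, with a constant handicap in favor of a preassigned server, achieves $(1+o(1))L+O(\ln\ln n)$. When the total traffic is of order $n$, this is optimal among online policies up to a constant factor, on every such network. On vertex-transitive networks no handicap is needed, and we obtain the exact tail exponent and the first-order maximum queue length for the supermarket model on cycles, tori and other sparse graphs. In general the handicap cannot be omitted.

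**1. Introduction.** We consider a set $V$ of $n$ single-server queues, in which each customer may use only a few of the servers. Service times at server $i$ are independent and exponential with rate $\mu_i$. For each nonempty $J\subseteq V$ with $|J|\le d$, customers of *type* $J$ arrive in an independent Poisson process of rate $\lambda_J\ge0$. Such a customer must be placed at once in one of the queues in $J$, and stays there until served. We call the collection of rates a *network*. In the classical supermarket model all $\mu_i$ equal 1, the type is formed by $d$ uniform samples from $V$, and the customer joins a shortest available queue.

For the classical model with $d\ge2$, the limiting queue-length tail is doubly exponential [13, 19]. Luczak and McDiarmid [12] proved that the maximum queue length in equilibrium is $\ln\ln n/\ln d+O(1)$, and is concentrated on two values. It is natural to ask how much of this survives when geography or data placement restricts the choices.

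For networks with diverging degrees and suitable regularity, the classical mean-field limit persists [5, 15]. These results concern queue lengths that stay fixed as $n$ grows. For sparse graphs much less is known. Turner [16] and Gast [7] found numerically that rings behave differently, and Goldsztajn and Ferragut [9] proved geometric lower bounds on the tail. Large deviations for load sharing networks are studied in [1, 6, 14], but there the network is fixed while the level tends to infinity.

More is known for the static problem, where $n$ balls are placed in $n$ bins [2]. Kenthapadi and Panigrahy [11] treated two choices on regular graphs. Bansal, Prabhu, Singla and Sundaram [4] gave an algorithm for arbitrary graphs whose maximum load is within a *factor* $O(\ln\ln n)$ of the offline optimum.

Here we treat the queueing problem without any assumption of symmetry, density or expansion. Write
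$$\Lambda(S)=\sum_{J\subseteq S}\lambda_J,\qquad \mu(S)=\sum_{i\in S}\mu_i .$$
Fix $0<\rho<1$, a positive integer $d$ and $B\ge1$. A network is *admissible* if, for all $S\subseteq V$ and $i\in V$,
$$\Lambda(S)\le\rho\mu(S),\qquad 1\le\mu_i\le B,\qquad \sum_{J\ni i}\lambda_J\le B .$$
The first condition is the usual stability condition, with slack. The sum in the last is the *sampling rate* of server $i$; in the classical model it is at most $d$. A statement holds *asymptotically almost surely* (a.a.s.) if its probability tends to 1 as $n\to\infty$, uniformly over the networks in question.

Customers confined to a set $S$ can overload it whatever we do. For nonempty $S$ and positive integers $k$, define
$$I(S)=|S|\ln\frac{\mu(S)}{\Lambda(S)}\ \ge\ |S|\ln\frac1\rho,\qquad W(k)=\max_{\mathcal S}\sum_{S\in\mathcal S}e^{-kI(S)},$$
where $\mathcal S$ ranges over families of pairwise disjoint nonempty sets. Note that $W(k+1)\le\rho W(k)$. Let $L$ be the least positive integer $k$ with $W(k)\le1$.

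We generate services by independent Poisson processes of *potential departures*, of rate $\mu_i$ at server $i$, which are ignored at an empty queue. A *policy* may use the whole past and future of the arrivals and potential departures. It is *online* if it does not use future arrivals. Let $X_t(i)$ be the length of queue $i$ at time $t$, and let $M_t=\max_iX_t(i)$. In equilibrium we write $X$ and $M$. We begin with the limits that apply to all policies.

THEOREM 1.1. *Consider an admissible network, started from any state.*

(a) *For every policy and every positive integer $k$,*
$$\liminf_{t\to\infty}\mathbf{Pr}(M_t\ge k)\ge1-e^{-W(k)}.$$
*In particular, for $k=L-1-u$ with $u\ge0$, the left side is at least $1-\exp(-\rho^{-u})$.*

(b) *If $\Lambda(V)\ge n/B$, then $M_t\ge\lfloor\ln\ln n\rfloor/d$ a.a.s., uniformly over online policies and times $t\ge1$.*

Next we describe a policy that matches these bounds. By the max-flow min-cut theorem, there are probability distributions $\pi_J$ on the sets $J$ such that $\sum_J\lambda_J\pi_J(i)\le\rho\mu_i$ for every $i$. Fix any such choice, and an integer $K\ge0$. Under the *rule with handicap $K$*, a customer of type $J$ draws a *home* $i$ from $\pi_J$, and joins a queue $j\in J$ that minimizes
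$$X_t(j)+K\mathbf 1_{j\ne i},$$
breaking ties uniformly at random. For $K=0$ the home is irrelevant, and the customer simply joins a shortest queue.

Call a network *vertex-transitive* if the permutations of $V$ that preserve all rates act transitively. Our main theorem says that the queue-length tail is doubly exponential, apart from a term that no policy can avoid.

THEOREM 1.2. *There is $K_0=K_0(\rho,B)$ with the following property. For each integer $K\ge K_0$ and each $0<\eta\le1$, there are positive constants $c,k_0,C_0$, depending only on $\rho,d,B,K,\eta$, such that every admissible network in equilibrium under the rule with handicap $K$ satisfies*
$$\sum_{i\in V}\mathbf{Pr}\big(X(i)\ge(1+\eta)k\big)\le W(k)+n\exp(-e^{ck})\tag{1}$$
*for all integers $k\ge k_0$. Consequently*
$$M\le(1+\eta)L+C_0\ln\ln n\qquad\text{a.a.s.}\tag{2}$$
*For vertex-transitive networks the same conclusions hold with $K=0$.*

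Thus, on every admissible network with $\Lambda(V)\ge n/B$, the best maximum queue length achievable online is $\Theta(L+\ln\ln n)$. If $L/\ln\ln n\to\infty$, then $M/L\to1$ in probability, and knowledge of the future does not help to first order. At the other extreme, $L=O(1)$ whenever all $\lambda_J\le n^{-\varepsilon}$ (see Section 6), as in the classical model with $d\ge2$.

For symmetric networks the answer is more explicit.

COROLLARY 1.3. *Consider an admissible vertex-transitive network in equilibrium, in which customers join a shortest queue. Suppose that $\Lambda(V)>0$, and let $I=\min_SI(S)$. Then $L=\ln n/I+O(1)$, and for all $i$ and all integers $k\ge k_0$,*
$$\mathbf{Pr}(X(i)\ge k)\ge\frac{\ln(1/\rho)}{I}\,e^{-kI},\qquad \mathbf{Pr}\big(X(i)\ge(1+\eta)k\big)\le e^{-kI}+\exp(-e^{ck}).$$
*In particular, along any sequence of such networks with $I=o(\ln n/\ln\ln n)$, we have $MI/\ln n\to1$ in probability.*

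For example, let each edge of a $\Delta$-regular graph be a type of rate $2\lambda/\Delta$, with all $\mu_i=1$ and $0<\lambda<1$. For large $n$,
$$I=\min_{m\ge2}\ m\ln\frac{m}{\lambda(m-1)}\ \text{ on the cycle},\qquad I=2\ln\frac4\lambda\ \text{ on the square torus}.\tag{3}$$

Without symmetry, some modification of the shortest queue rule is needed. Related failures are shown in [4, 8], for networks with unbounded sampling rates. The next result shows that bounded rates do not prevent them.

PROPOSITION 1.4. *There are arbitrarily large admissible networks, with $\rho=1/2$, $d=2$ and $B=101$, for which $L=O(1)$ but the rule with $K=0$ has $M\ge(\ln n)/11$ a.a.s.*

The plan is as follows. Section 2 proves the lower bounds. Section 3 gives a concentration inequality that does not depend on the size of the network. In Section 4 we combine it with layered induction to bound the tails outside a small exceptional set of servers. In Section 5 we upgrade this to the sharp exponent, using a Lyapunov function localized around one server, and so prove Theorem 1.2. Section 6 deals with Corollary 1.3 and Proposition 1.4.

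**2. Lower bounds: proof of Theorem 1.1.**

*Part* (a). We compare with a pooled queue, as in [9]. Let $Q_S$ start at 0, increase at each arrival of a type contained in $S$, and decrease, if positive, at each potential departure in $S$. Under any policy $Q_S(t)\le\sum_{i\in S}X_t(i)$. The process $Q_S$ is an $M/M/1$ queue with load $\Lambda(S)/\mu(S)$, so
$$\mathbf{Pr}(Q_S(t)\ge k|S|)\to e^{-kI(S)}.$$
These queues are independent for disjoint sets $S$, which gives the first statement. The second follows since $W(L-1-u)>\rho^{-u}$.

*Part* (b). The idea of raising the total load of a type in stages comes from Vöcking's lower bound for the static problem [18]. Call a server *quiet* if it has no potential departure in $[t-1,t]$, and let $\mathcal A_0$ be the family of types consisting of quiet servers. The total rate of $\mathcal A_0$ has mean at least $e^{-dB}n/B$ and variance at most $dB^2n$. So a.a.s. it is at least $p_0n$, where $p_0=e^{-dB}/(2B)$. Condition on potential departures for which this holds.

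Let $m=\lfloor\ln\ln n\rfloor$, and divide $[t-1,t]$ into $m$ equal stages. Put $p_{j+1}=p_j^2/(8dm^2)$, so that $p_m=n^{-o(1)}$. Suppose that after $j$ stages we have a family $\mathcal A_j\subseteq\mathcal A_0$ of total rate at least $p_jn$, each member of which holds at least $j$ customers in total.

While some server lies in remaining types of total rate in $(0,p_j/2)$, delete those types. This leaves a family $\mathcal A'$ of total rate at least $p_jn/2$. Since the policy is online, $\mathcal A'$ is independent of the arrivals in the next stage. By Chebyshev's inequality, with probability $1-n^{-1+o(1)}$ that stage brings at least $p_jn/(4m)$ customers with types in $\mathcal A'$.

If one server receives $m$ of them, then $M_t\ge m$, because that server is quiet. Otherwise they are placed at $p_jn/(4m^2)$ or more distinct servers. Let $\mathcal A_{j+1}$ consist of the types in $\mathcal A'$ that contain one of these servers. Each such type holds at least $j+1$ customers, and their total rate is at least
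$$\frac{p_jn}{4m^2}\cdot\frac{p_j}{2d}=p_{j+1}n.$$
Hence a.a.s. some type holds at least $m$ customers at time $t$, and $M_t\ge m/d$. $\square$

**3. Monotonicity and concentration.** From now on we use the rule with handicap $K\ge0$. Suppose that in state $x$ a customer of type $J$ with home $i$ joins queue $j$. Then
$$x_j+K\mathbf 1_{j\ne i}\le x_i,\qquad\text{and}\qquad x_j\le x_l+K\ \text{ for all }l\in J.\tag{4}$$

Give each arrival a home and a random ordering of its type, to be used for ties. We couple copies of the process by giving them the same arrivals and potential departures, as in [12]. Suppose that $x\le x'$, that a customer joins $j$ in state $x$, and that $x_j=x'_j$. Then she also joins $j$ in state $x'$. It follows that the coupling preserves the order $x\le x'$, and that for ordered states $\|x'-x\|_1$ never increases.

Let $b=\frac12\ln(1/\rho)$. For $a\le b$, let $\mathcal G_a$ be the generator when all arrival rates are multiplied by $e^a$, with the distributions $\pi_J$ unchanged. We write $\mathbf{Pr}_a$ and $\mathbf E_a$ for the corresponding equilibrium, and omit the subscript when $a=0$. By the coupling, $\mathbf{Pr}_a$ is stochastically increasing in $a$.

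LEMMA 3.1. *For each $K\ge0$ and $a\le b$, the process has a unique stationary law, which has finite means, and it converges to this law from every state. Further, there are constants $\alpha>0$, $h\in\mathbb N$ and $K_0$, depending only on $\rho$ and $B$, such that*
$$\mathbf{Pr}_a(X(i)\ge h+\ell)\le e^{-\alpha\ell}\qquad(i\in V,\ \ell\ge0,\ a\le b),\tag{5}$$
*provided that either $K\ge K_0$, or $K=0$ and the network is vertex-transitive.*

PROOF. Let $\rho_1=\sqrt\rho$, and define $\alpha$ by $e^{-\alpha}=(1+\rho_1)/2$. Customers with home $i$ arrive at rate at most $\rho_1\mu_i$. By (4), they join a queue no longer than queue $i$. Hence
$$\mathcal G_a\sum_ie^{\alpha x_i}\le(e^\alpha-1)\sum_i\mu_i\Big(1-\frac{1-\rho_1}2e^{\alpha x_i}\Big).$$
The empty state is accessible from every state, so Foster's criterion gives the first assertion, together with
$$\sum_i\mu_i\mathbf E_ae^{\alpha X(i)}\le\frac{2\mu(V)}{1-\rho_1}.$$
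In the vertex-transitive case with $K=0$ all the terms are equal, and (5) follows.

In general, choose $j$ to maximize $\mathbf E_ae^{\alpha X(j)}$, and call the maximum $m$. A customer with home $i\ne j$ joins $j$ only if $e^{\alpha x_j}\le e^{-\alpha K}e^{\alpha x_i}$. Customers who may use $j$ arrive at total rate at most $Be^b$. Stationarity of $e^{\alpha X(j)}$ therefore gives
$$\mu_je^{-\alpha}(m-1)\le\rho_1\mu_jm+Be^{b-\alpha K}m.$$
If $Be^{b-\alpha K}\le(1-\rho_1)/4$, then $m\le4/(1-\rho_1)$, and again (5) follows. $\square$

The next lemma takes the place of the bounded differences argument in [12]. It avoids all dependence on $n$, at the price of a small change in the load. The proof combines exponential tilting with stochastic comparison, a classical device going back to Holley [10]. See [3] for related inequalities for Poisson functionals.

LEMMA 3.2. *Let $K\ge0$. Let $f$ be a bounded function of the state such that adding one customer increases $f$ by an amount in $[0,w]$, where $w>0$. Then for $\theta>0$ and $u\ge0$,*
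$$\mathbf{Pr}_a\big(f\ge\mathbf E_{a+2\theta}f+wu\big)\le e^{-\theta u}\qquad\text{if }a+2\theta\le b,$$
$$\mathbf{Pr}_a\big(f\le\mathbf E_{a-2\theta}f-wu\big)\le e^{-\theta u}\qquad\text{if }a\le b.$$

PROOF. We may take $w=1$. For the process with generator $\mathcal G_a$, let
$$g_t(x)=\ln\mathbf E\big[e^{\theta f(X_t)}\mid X_0=x\big].$$
By the coupling, adding a customer increases $g_t$ by an amount in $[0,\theta]$. The backward equation reads
$$\partial_tg_t(x)=\sum_{x'\ne x}\mathcal G_a(x,x')\big(e^{g_t(x')-g_t(x)}-1\big).$$
For arrivals use $e^z-1\le e^\theta z$, valid on $[0,\theta]$. For departures use $e^z-1\le e^{-\theta}z$, valid on $[-\theta,0]$. We obtain
$$\partial_tg_t\le e^{-\theta}\mathcal G_{a+2\theta}\,g_t.$$
Let $P_t$ be the semigroup of the bounded generator $e^{-\theta}\mathcal G_{a+2\theta}$. Then $P_{t-s}g_s$ is nonincreasing in $s$, so $g_t\le\theta P_tf$. Letting $t\to\infty$ gives
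$$\ln\mathbf E_ae^{\theta f}\le\theta\,\mathbf E_{a+2\theta}f.$$
With $-\theta f$ in place of $\theta f$, arrivals and departures exchange roles, and we get $\ln\mathbf E_ae^{-\theta f}\le-\theta\,\mathbf E_{a-2\theta}f$. Now apply Markov's inequality. $\square$

**4. A first tail bound.** In this section and the next we fix $K$ and $\eta$, and assume (5). The letter $C$ denotes constants depending only on $\rho,d,B,K$. We choose $\xi>0$ small in terms of these parameters and $\eta$, then $0<c\le1/4$ small in terms of $\xi$, and finally $k$ sufficiently large. None of these choices depends on the network. We abbreviate $W(k)$ to $W$.

Time plays no further role, and $t$ now denotes an integer with
$$\alpha k/2\le t\le\lceil e^{ck}\rceil.\tag{6}$$
We put $y=t/k$. Our aim is to count the servers that reach level $(1+\eta)k$ with probability greater than $e^{-t}$.

For $i\ne j$ let $\kappa(i,j)=\sum_{J\supseteq\{i,j\}}\lambda_J$, and let $\kappa(i,i)=0$. Thus $\kappa$ is symmetric and $\sum_j\kappa(i,j)\le dB$.

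LEMMA 4.1. *For each $z>0$ there is a set $U(z)$, with $|U(z)|\le Cze^{kz}W$, that meets every nonempty $S$ with $I(S)\le z$.*

PROOF. Take the union of a maximal disjoint family of such sets. The family has at most $e^{kz}W$ members, each of size at most $z/\ln(1/\rho)$. $\square$

The next lemma gives a tail exponent that is small, but is a fixed fraction of $y$ when $y$ is large. Its proof is a layered induction in the style of [2].

LEMMA 4.2. *Let $s=\alpha$ if $y\le k^{1/4}$, and $s=\xi y/3$ otherwise. There are a set $E$ with $|E|\le We^{C\xi t}$ and an integer $0\le v\le C\ln t$ such that, for all $i\notin E$ and all integers $\ell\ge0$,*
$$\mathbf{Pr}_{b/2}(X(i)\ge v+\ell)\le e^{-s\ell}+Ce^{-t^2}.\tag{7}$$

PROOF. If $y\le k^{1/4}$, take $E=\emptyset$ and $v=h$. So assume that $y>k^{1/4}$, and hence $t<y^5$. Let $\sigma=\xi y$ and $\delta=e^{-\sigma}$. For large $k$, the number $\delta$ is smaller than any given negative power of $t$.

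Call a type *heavy* if its rate is at least $\delta^{d+1}$, and let $E_0$ be the union of the heavy types. A heavy type $J$ has $I(J)\le C\sigma$, so it meets $U(C\sigma)$. Each server lies in at most $B\delta^{-d-1}$ heavy types. Hence $|E_0|\le We^{C\sigma k}$. Define
$$E_{m+1}=E_m\cup\Big\{i:\sum_{j\in E_m}\kappa(i,j)\ge\delta\Big\},$$
so that $|E_{m+1}|\le(1+dB/\delta)|E_m|\le\delta^{-2}|E_m|$.

Let $m_*=\lceil\log_2\sigma\rceil$, and note that $m_*+1\le\min\{k,t\}$. Let $D=dBe^b$ and $\varepsilon=b/(4t)$. For $0\le m\le m_*+1$ put
$$a_m=b-2\varepsilon m\ge b/2,\qquad v_m=v_0+m(K+1),\qquad u_m=\max_{i\notin E_m}\mathbf{Pr}_{a_m}(X(i)\ge v_m),$$
where an empty maximum is 0. By (5) we may choose the integer constant $v_0\ge0$ so that $Du_0\le1/4$.

Fix $m\le m_*$ and $i\notin E_{m+1}$, and let
$$f(x)=\sum_{j:\,\kappa(i,j)<\delta}\kappa(i,j)\mathbf 1_{x_j\ge v_m}.$$
Then $\mathbf E_{a_m}f\le\delta+dBu_m$. By Lemma 3.2 with $w=\delta$ and $\theta=\varepsilon$,
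$$\mathbf{Pr}_{a_{m+1}}\big(f\ge\delta+dBu_m+\delta t^4\big)\le e^{-\varepsilon t^4}\le e^{-t^2}.\tag{8}$$

Consider the types containing $i$ whose other members $j$ all satisfy $\kappa(i,j)\ge\delta$. There are at most $(1+dB/\delta)^{d-1}\le\delta^{-d}$ of them and none is heavy, so their total rate is at most $\delta$. If $x_i\ge v_m+K$, then by (4) a customer can join $i$ only if all her queues have length at least $v_m$. In such a state, the rate $r(x)$ at which customers join $i$ is therefore at most $e^b(\delta+f(x))$. In every state $r(x)\le D$.

Balancing the crossings of each level, and using $\mu_i\ge1$, gives
$$\mathbf{Pr}_a(X(i)\ge\ell+1)\le\mathbf E_a\big[r(X)\mathbf 1_{X(i)\ge\ell}\big].$$
Hence, by (8), for all $\ell\ge v_m+K$,
$$\mathbf{Pr}_{a_{m+1}}(X(i)\ge\ell+1)\le\big(Du_m+\tfrac12\delta^{1/2}\big)\mathbf{Pr}_{a_{m+1}}(X(i)\ge\ell)+De^{-t^2}.\tag{9}$$

Taking $\ell=v_m+K$ shows that $u_{m+1}\le Du_m^2+\delta^{1/2}$. By induction,
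$$Du_m\le\max\{2^{-2^m-1},\,2D\delta^{1/2}\},$$
and so $Du_{m_*}\le2D\delta^{1/2}$. For $m=m_*$ the factor in (9) is thus at most $\delta^{1/3}$. Iterating (9) gives (7), with $v=v_{m_*}+K$ and $E=E_{m_*+1}$. Finally,
$$|E|\le e^{2\sigma k}|E_0|\le We^{C\xi t}.\qquad\square$$

**5. Proof of Theorem 1.2.** We shall use a smoothed local maximum of the queue lengths as a Lyapunov function. The use of such functions to find overflow exponents in a fixed network is familiar; see, for instance, [17]. The difficulty here is to control the smoothing error and the boundary uniformly over all networks. We first need a deterministic inequality, which explains why single sets $S$ are the only obstructions.

LEMMA 5.1. *Let $A\subseteq V$ and $z>0$. Let $\nu_i>0$ satisfy $|S|\ln(\nu(S)/\Lambda(S))\ge z$ for all nonempty $S\subseteq A$. Let $q_i\ge0$ with $\sum_{i\in A}q_i\le z$, and write $q_J=\min_{i\in J}q_i$. Then*
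$$\sum_{J\subseteq A}\lambda_J(e^{q_J}-1)\le\sum_{i\in A}\nu_i(1-e^{-q_i}).$$

PROOF. Let $\psi(u)=u\ln u-u+1\ge0$, and put
$$\Gamma=\sum_{J\subseteq A}\lambda_Jq_Je^{q_J}-\sum_{i\in A}\nu_iq_ie^{-q_i},\qquad\Psi=\sum_{J\subseteq A}\lambda_J\psi(e^{q_J})+\sum_{i\in A}\nu_i\psi(e^{-q_i}).$$
The claim is equivalent to $\Gamma\le\Psi$.

For nonempty $S\subseteq A$ let $\theta=z/|S|$, so that $e^\theta\Lambda(S)\le\nu(S)$. The inequalities $\pm\theta u\le\psi(u)+e^{\pm\theta}-1$ give
$$\theta\Big(\sum_{J\subseteq S}\lambda_Je^{q_J}-\sum_{i\in S}\nu_ie^{-q_i}\Big)\le\Psi+(1-e^{-\theta})\big(e^\theta\Lambda(S)-\nu(S)\big)\le\Psi.$$
So the bracket on the left is at most $\Psi|S|/z$. Take $S=\{i:q_i>r\}$ and integrate over $r>0$. This yields $\Gamma\le\Psi\sum_iq_i/z\le\Psi$. $\square$

LEMMA 5.2. *For each integer $t$ satisfying (6), the number of servers $o$ with*
$$\mathbf{Pr}\big(X(o)\ge(1+\eta)k\big)>e^{-t}$$
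*is at most $We^{(1-\eta/10)t}$.*

PROOF. Take $E$, $v$ and $s$ from Lemma 4.2, and set
$$\theta=\frac y{1+\eta/2},\qquad z=\frac y{1+\eta/4},\qquad\tau=y+5\ln t,$$
$$r=\Big\lceil\frac{\xi t}\tau\Big\rceil,\qquad\gamma=\Big\lceil\frac{10\tau}{\xi s}\Big\rceil,\qquad\beta=\frac\xi{K+\gamma+1}.$$
For large $k$ we have $\tau\le\xi t/2$. Hence $\tau r\le2\xi t$, while $s\gamma\ge10\tau$ and $s\gamma r\ge10t$. We also have
$$v+K+\gamma+1+4\beta^{-1}\ln t\le\eta k/4.\tag{10}$$
Indeed, if $y\le k^{1/4}$, then the left side is $O(k^{1/4}\ln k)$. Otherwise $\tau\le2y$ and $\gamma\le1+60/\xi^2$. The left side is then at most a $\xi$-dependent constant times $\ln t\le ck+1$, and (10) holds by the choice of $c$.

*Discarding servers.* Call $i$ and $j$ *adjacent* if $\kappa(i,j)\ge e^{-\tau}$. In the resulting graph all degrees are at most $dBe^\tau$, so a ball of radius $m$ has at most $e^{2\tau m}$ vertices. Let
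$$Z=U(z)\cup E\cup\Big\{i:\sum_{j\in E}\kappa(i,j)\ge e^{-\tau}\Big\}.$$
Since $kz\le(1-\eta/5)t$, the number of servers within distance $r$ of $Z$ is at most
$$e^{4\xi t}\big(Cze^{kz}W+e^{2\tau}|E|\big)\le We^{(1-\eta/10)t},$$
provided that $\xi$ is small. Fix any other server $o$. It suffices to show that $\mathbf{Pr}(X(o)\ge(1+\eta)k)\le e^{-t}$.

*Good states.* Let $A$ be the ball of radius $r$ around $o$, so that $A\cap Z=\emptyset$ and $|A|\le e^{4\xi t}$. For $i\in A$, let $r_i$ be its distance from $o$, and define the threshold
$$\ell_i=v+K+\gamma(r_i+1).$$
For a state $x$ and $i\in A$, put
$$H(x)=\{i\in A:x_i\ge\ell_i\},\qquad f_i(x)=\sum_{j:\,\kappa(i,j)<e^{-\tau}}\kappa(i,j)\mathbf 1_{x_j\ge v+\gamma}.$$
Call $x$ *good* if

(i) $r_i<r$ for all $i\in H(x)$;

(ii) $|H(x)|\le t^2$;

(iii) $f_i(x)\le t^2e^{-\tau}$ for all $i\in A$.

By (7), condition (i) fails with probability at most $e^{4\xi t}(e^{-10t}+Ce^{-t^2})$. Also by (7), and because $A$ avoids $Z$,
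$$\mathbf E_{b/2}|H|\le\sum_{m\ge0}e^{2\tau m-10\tau(m+1)}+Ce^{4\xi t-t^2}\le1,$$
$$\mathbf E_{b/2}f_i\le e^{-\tau}+dB\big(e^{-10\tau}+Ce^{-t^2}\big)\le2e^{-\tau}.$$
So by Lemma 3.2, each of the $|A|+1$ inequalities in (ii) and (iii) fails with probability at most $e^{-b(t^2-2)/4}$. Altogether,
$$\mathbf{Pr}(X\text{ is not good})\le e^{-8t}.\tag{11}$$

*The Lyapunov function.* For $i\in A$ define
$$w_i=\big(e^{\beta(x_i-\ell_i)}-1\big)^+,\qquad Q=1+\sum_{i\in A}w_i,\qquad F=Q^{\theta/\beta},\qquad q_i=\frac{e^\xi\theta w_i}Q.$$
An arrival changes $Q$ only if it joins some $i\in H(x)$, and it then adds $(e^\beta-1)(w_i+1)$. In particular, no transition changes $\ln F$ by more than $\theta$.

We claim that, for a constant $c_1>0$ depending only on $\xi$ and $\alpha$,
$$\mathcal GF(x)\le-c_1F(x)\qquad\text{whenever $x$ is good and }Q\ge t^4.\tag{12}$$
Fix such a state. We bound the contributions of three kinds of transition to $\mathcal GF/F$.

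First consider customers who join some $i\in H(x)$, and whose type contains another server not adjacent to $i$. By (4), all their queues have length at least $v+\gamma$. Their total rate is thus at most
$$\sum_{i\in H(x)}f_i(x)\le t^4e^{-\tau}=e^{-y}/t.$$
Each multiplies $F$ by at most $e^\theta\le e^y$, so together they contribute at most $1/t$.

Next consider any other customer who joins some $i\in H(x)$, and let $J$ be her type. By (i) we have $J\subseteq A$. For each $j\in J$ we have $\ell_j\le\ell_i+\gamma$, and so by (4)
$$x_i-\ell_i\le x_j-\ell_j+K+\gamma.$$
Hence the increase in $\ln F$ is at most
$$\frac\theta\beta\cdot\frac{(e^\beta-1)e^{\beta(x_i-\ell_i)}}Q\le\theta e^{\beta(K+\gamma+1)}\min_{j\in J}\frac{w_j+1}Q\le q_J+2t^{-3}.$$
By (ii), these customers arrive at total rate at most $Bt^2$. They therefore contribute at most
$$e^\xi\sum_{J\subseteq A}\lambda_J(e^{q_J}-1)+3B/t.$$

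Finally, a potential departure at $i\in A$ reduces $Q$ by at least $(1-e^{-\beta})w_i$. It thus reduces $\ln F$ by at least $e^{-\beta}\theta w_i/Q\ge e^{-2\xi}q_i$. By concavity of $1-e^{-u}$, departures contribute at most
$$-e^{-2\xi}\sum_{i\in A}\mu_i(1-e^{-q_i}).$$

Now let $\nu_i=e^{-4\xi}\mu_i$. As $A$ avoids $U(z)$, every nonempty $S\subseteq A$ has $I(S)>z$. For small $\xi$ it follows that
$$|S|\ln\frac{\nu(S)}{\Lambda(S)}=I(S)-4\xi|S|\ge\Big(1-\frac{4\xi}{\ln(1/\rho)}\Big)z\ge e^\xi\theta\ge\sum_{i\in A}q_i.$$
So Lemma 5.1 applies, with $e^\xi\theta$ in place of $z$. Adding the three contributions gives
$$\frac{\mathcal GF}F\le-(e^{-2\xi}-e^{-3\xi})\sum_{i\in A}\mu_i(1-e^{-q_i})+\frac{3B+1}t.$$
Since $\sum_iq_i\ge\theta/2\ge\alpha/6$, the sum on the right is at least $1-e^{-\alpha/6}$. This proves (12) for large $k$.

*Using stationarity.* Let $R=\exp(\theta((1+\eta)k-\ell_o))$ and $R_0=t^{4\theta/\beta}$. If $x_o\ge(1+\eta)k$, then $F\ge R$. By (10),
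$$e^\theta R_0/R\le e^{-\theta(1+3\eta/4)k}\le e^{-(1+\eta/6)t}.\tag{13}$$
In particular, $F\ge R$ implies $Q\ge t^4$.

The function $\Phi=\ln(R+F)$ grows at most linearly, so $\mathbf E[\mathcal G\Phi(X)]=0$. By concavity, $\mathcal G\Phi\le\mathcal GF/(R+F)$. There are three cases.

- At a good state with $Q\ge t^4$, inequality (12) gives $\mathcal G\Phi\le-\frac12c_1\mathbf 1_{F\ge R}$.
- At a good state with $Q<t^4$, condition (ii) gives $\mathcal G\Phi\le Bt^2e^\theta R_0/R$.
- At any other state, $\mathcal G\Phi\le B|A|\theta\le e^{2t}$.

Taking expectations, and using (11) and (13),
$$\mathbf{Pr}(F\ge R)\le e^{-8t}+\frac2{c_1}\big(Bt^2e^{-(1+\eta/6)t}+e^{-6t}\big)\le e^{-t}.\qquad\square$$

We can now finish the proof of Theorem 1.2. Under either of its hypotheses, Lemma 3.1 supplies (5). Let $p_i=\mathbf{Pr}(X(i)\ge(1+\eta)k)$ and $T=\lceil e^{ck}\rceil$. By (5), every $p_i$ is at most $e^{-\alpha k/2}$.

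The servers with $p_i\le e^{-T}$ contribute at most $n\exp(-e^{ck})$ to the left side of (1). Every other server has $e^{-t}<p_i\le e^{1-t}$ for some integer $t$ satisfying (6). By Lemma 5.2, these servers contribute at most
$$\sum_{t\ge\alpha k/2}We^{(1-\eta/10)t}e^{1-t}\le W$$
for large $k$. This proves (1).

For (2), take $k=L+\lceil(2/c)\ln\ln n\rceil$. Then $W(k)\le\rho^{k-L}\to0$ and $n\exp(-e^{ck})\le n\exp(-\ln^2n)\to0$. $\square$

**6. No handicap: proofs of Corollary 1.3 and Proposition 1.4.**

6.1. *Vertex-transitive networks.* Choose $S$ with $I(S)=I$, and let $m=|S|\le I/\ln(1/\rho)$. A uniformly random image of $S$ under the automorphism group meets a given set $U$ with probability at most $m|U|/n$. So a maximal disjoint family of images covers at least $n/m$ servers, and
$$nm^{-2}e^{-kI}\le W(k)\le ne^{-kI}.$$
Since $(\ln m)/I$ is bounded, $L=\ln n/I+O(1)$.

The pooled queue of Section 2 shows that some server in $S$ has at least $k$ customers with probability at least $e^{-kI}$. By symmetry this gives the lower tail bound. The upper tail bound is (1) divided by $n$. The last statement of Corollary 1.3 follows from Theorem 1.1(a) and (2). $\square$

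To check (3), note that sets of large size have large $I(S)$. On the cycle, $m<n$ vertices span at most $m-1$ edges, with equality for an arc. On the torus, a set of $m$ vertices, with $m$ less than the side length, spans at most $2m-2\sqrt m$ edges. For $m\ge4$ this gives
$$I(S)\ge m\ln(1/\lambda)-m\ln(1-m^{-1/2})\ge2\ln(4/\lambda).$$
For $m=3$ the best value is $3\ln(3/\lambda)$, and a single edge gives $2\ln(4/\lambda)$.

6.2. *A layered network.* First consider any admissible network with $\lambda_*=\max_J\lambda_J<1$. Since $\Lambda(S)\le|S|^d\lambda_*$, we have $I(S)\ge\frac12\ln(1/\lambda_*)$ when $|S|\le\lambda_*^{-1/(2d)}$. For larger $S$ we have $I(S)\ge\lambda_*^{-1/(2d)}\ln(1/\rho)$. Hence
$$L\le1+\frac{C\ln n}{\ln(1/\lambda_*)}.\tag{14}$$

Now let $R=200$, and take layers $V_0,\dots,V_m$ of unit-rate servers with $|V_j|=R^{2m-j}$. For $u\in V_j$ and $v\in V_{j+1}$, let the type $\{u,v\}$ have rate $1/(2|V_{j+1}|)$. Taking $u$ as the home shows that the load is at most $1/2$, and the sampling rates are at most $(R+1)/2$. All type rates are $O(n^{-1/2})$, so $L=O(1)$ by (14).

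Let $K=0$, and let $Y_j$ be the proportion of servers in $V_j$ with at least $j$ customers. Put $a_j=-1+j/m$. We show by induction that $\mathbf E_{a_j}Y_j\ge1/2$. This is trivial for $j=0$. If it holds for some $j<m$, then Lemma 3.2 with $\theta=1/(2m)$ gives
$$\mathbf{Pr}_{a_{j+1}}(Y_j\le1/4)\le\exp(-R^m/(8m))\le1/4.\tag{15}$$

While a server $v\in V_{j+1}$ has at most $j$ customers, it receives new ones at rate at least $e^{-1}RY_j/4$. Its mean arrival rate in equilibrium is at most 1. Therefore
$$\mathbf{Pr}_{a_{j+1}}\big(X(v)\le j,\ Y_j>1/4\big)\le16e/R<1/4.$$
Together with (15), this completes the induction.

Since $a_m=0$, inequality (15) with $j=m-1$ shows that $M\ge m-1$ a.a.s. As $m\sim\ln n/(2\ln200)$, Proposition 1.4 follows. $\square$

**7. Concluding remarks.** We have seen that two effects govern the maximum queue length on an admissible network. Local bottlenecks force queues of length about $L$ on every policy. Ignorance of the future costs at most a further $o(L)+O(\ln\ln n)$. The rule that achieves this looks only at the queues available to the customer, and uses the rates only through the choice of homes.

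The bound also holds over long periods. In equilibrium, queue $i$ enters level $\ell$ from below at rate $\mu_i\mathbf{Pr}(X(i)=\ell)$. So the probability that some queue reaches $(1+\eta)k$ during $[0,T]$ is at most $1+BT$ times the right side of (1).

Several questions remain. We have not determined the constant in front of $\ln\ln n$, so our results do not recover the two-point concentration that [12] proves for the classical model. Nor do we know whether $\eta$ can be taken to be 0 in (2). When sampling rates are unbounded, the skewed subgraphs of [4] suggest that $L$ must be replaced by a more complicated quantity. Finally, Lemma 3.2 relies on monotonicity, and a substitute would be needed for general service times.
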